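\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cP{{\mathcal P}}
\newcommand\eps{\varepsilon}
\newcommand\Ex{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\title{The sharp LYM inequality for diamond-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\cF\subseteq 2^{[n]}$ is diamond-free if it has no four distinct members with $A\subset B\cap C$ and $B\cup C\subset D$. Griggs, Li and Lu conjectured that for $n\ge 4$ every such family satisfies
$$\sum_{F\in\cF}\binom{n}{|F|}^{-1}\le 2+\frac{\lfloor n^2/4\rfloor}{n(n-1)},$$
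and they gave a conjectural list of the extremal families. By work of Kramer, Martin and Young and of Li, the bound was known to hold asymptotically. We prove the conjecture for every $n\ge 4$, including the cases of equality. We also show that if the sum exceeds $9/4$, then $\cF$ contains one of the two lowest or two highest levels of $2^{[n]}$ entirely, with a single exception on six points.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. The power set of $X$ is $2^X$, and its $k$th level is $\binom Xk$. A \textit{$k$-chain} consists of $k$ distinct sets ordered by inclusion. The \textit{Lubell function} of a family $\cF\subseteq 2^X$ with $|X|=n$ is
$$\lambda(\cF)=\sum_{F\in\cF}\binom{n}{|F|}^{-1}.$$
It equals the expected number of members of $\cF$ on a random maximal chain of $2^X$.

Many results on set systems with a forbidden inclusion pattern rest on a sharp bound for $\lambda$. The LYM inequality \cite{Lu} says that $\lambda(\cF)\le 1$ for antichains, and it implies Sperner's theorem \cite{S}. In the same way, the bound $\lambda(\cF)\le k$ for families without a $(k+1)$-chain implies the theorem of Erd\H os \cite{E}.

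A \textit{diamond} consists of four distinct sets with $A\subset B\cap C$ and $B\cup C\subset D$. The sets $B$ and $C$ may be comparable, so a diamond-free family has no $4$-chain. The largest size of a diamond-free family in $2^{[n]}$ is not known asymptotically. Its ratio to $\binom n{\lfloor n/2\rfloor}$ is at least $2.1479-o(1)$ by a construction of Tompkins \cite{T}, and at most $2.2072+o(1)$ by a theorem of Gr\'osz, Methuku and Tompkins \cite{GMT}.

The Lubell function of a diamond-free family can be larger than these ratios, because very small sets carry much weight. For a partition $[n]=S\cup T$, Griggs, Li and Lu \cite{GLL} considered the diamond-free families
\begin{align*}
\cC_1(S,T)&=\{\emptyset\}\cup\tbinom S1\cup\Big(\tbinom{[n]}2\setminus\tbinom S2\Big),\\
\cC_2(S,T)&=\{\emptyset\}\cup\tbinom S2\cup\tbinom T2\cup\Big(\tbinom{[n]}3\setminus\big(\tbinom S3\cup\tbinom T3\big)\Big),\\
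\cC_3(S,T)&=\big(\cC_2(S,T)\setminus\{\emptyset\}\big)\cup\tbinom{[n]}1 .
\end{align*}
Each has Lubell function $2+|S||T|/(n)_2$. We call them \textit{balanced} if $|S|$ and $|T|$ differ by at most one, and we put
$$\eps_n=\frac{\lfloor n^2/4\rfloor}{n(n-1)},\qquad\text{so that}\qquad \frac14<\eps_n\le\frac14+\frac1{4(n-1)}.$$
The family $\overline\cF=\{[n]\setminus F:F\in\cF\}$ has the same Lubell function as $\cF$, and it is diamond-free whenever $\cF$ is.

\begin{conjecture}[\cite{GLL}, see also \cite{KMY,Li}]\label{conj}
For $n\ge4$, the maximum of $\lambda(\cF)$ over diamond-free families $\cF\subseteq2^{[n]}$ is $2+\eps_n$, and the extremal families are the balanced $\cC_1,\cC_2,\cC_3$ and their complements.
\end{conjecture}

Griggs, Li and Lu verified this for families that contain $\emptyset$ when $n\le12$. Kramer, Martin and Young \cite{KMY} used flag algebras to prove $\lambda(\cF)\le 9/4+O(1/n)$ when $\emptyset\in\cF$. They obtained the exact bound for large $n$ when, in addition, more than a third of the singletons belong to $\cF$. Li then removed the assumption on $\emptyset$ from the asymptotic statement.

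\begin{theorem}[\cite{KMY,Li}]
The maximum of $\lambda(\cF)$ over diamond-free families $\cF\subseteq2^{[n]}$ tends to $9/4$ as $n\to\infty$.
\end{theorem}

We prove Conjecture~\ref{conj} in full.

\begin{theorem}\label{thm:main}
If $n\ge4$ and $\cF\subseteq2^{[n]}$ is diamond-free, then
$$\lambda(\cF)\le2+\frac{\lfloor n^2/4\rfloor}{n(n-1)}.$$
Equality holds if and only if $\cF$ or $\overline\cF$ is a balanced $\cC_1$, $\cC_2$ or $\cC_3$.
\end{theorem}

The usual reduction to families containing $\emptyset$ passes to intervals of smaller dimension. It cannot give Theorem~\ref{thm:main}, since $\eps_n$ grows as $n$ decreases. We replace it by a structural result.

Call a family \textit{low} if it contains $\emptyset$ or contains all singletons, and \textit{high} if its complement family is low. Call it \textit{heavy} if its Lubell function exceeds $9/4$. For a pair $Y$ in a six-element ground set, let $\cE(Y)$ consist of the pairs other than $Y$, the triples that meet $Y$ in $0$ or $2$ points, and the $4$-sets that meet $Y$. Two triples of $\cE(Y)$ inside a $4$-set of $\cE(Y)$ intersect in $Y$, so this family is diamond-free. It is heavy, since
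$$\lambda(\cE(Y))=\frac{14}{15}+\frac8{20}+\frac{14}{15}=\frac{34}{15}.$$

\begin{theorem}\label{thm:struct}
Let $n\ge4$ and let $\cF\subseteq2^{[n]}$ be a heavy diamond-free family. Then $\cF$ is low or high, or $n=6$ and $\cF=\cE(Y)$ for some pair $Y$.
\end{theorem}

In particular, for $n\ne6$ a diamond-free family with no sets of size $0$, $1$, $n-1$ or $n$ has $\lambda(\cF)\le9/4$, with no error term. These results concern the Lubell function only, and do not improve the bound of \cite{GMT} on the size of a diamond-free family.

The proof is self-contained, but it uses several known ideas. Weighing the maximal chains that carry too many members against those that carry too few was done for diamonds in \cite{AMM,KMY} and for a trace condition in \cite{P}. The reduction to a graph formed by the two-element members, and the estimate in Claim~\ref{clm:large}, follow \cite{AMM,KMY}. The squares in Claim~\ref{clm:graph} are those of \cite{KMY}; we shift and reweight them so that the inequality becomes exact for every $n$. Averaging over the deletion of a point is taken from \cite{GLL}.

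\medskip

\textbf{Notation.} We abbreviate $F\cup\{x\}$ to $F+x$ and $F\setminus\{x\}$ to $F-x$. For $\cF\subseteq2^X$ and $x\in X$, the \textit{link} and the \textit{deletion} of $x$ are
$$\cF_x=\{F-x:x\in F\in\cF\},\qquad \cF^x=\{F\in\cF:x\notin F\}.$$
Both are families on the ground set $X-x$, and complementation interchanges links and deletions. We write $\pi_1,\dots,\pi_n$ for a uniformly random ordering of $X$, and \textit{the chain} means the chain of its initial segments. Conditioning on $\pi_1$ or on $\pi_n$ gives
\begin{equation}\label{eq:avg}
\lambda(\cF)=\frac1n\sum_{x\in X}\lambda(\cF_x)\ \text{ if }\emptyset\notin\cF,\qquad
\lambda(\cF)=\frac1n\sum_{x\in X}\lambda(\cF^x)\ \text{ if }X\notin\cF .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

We first prove the theorem for low families. We then deduce Theorem~\ref{thm:struct} by induction, and the two results together give Theorem~\ref{thm:main}.

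\begin{lemma}\label{lem:low}
Let $n\ge4$ and let $\cF\subseteq2^{[n]}$ be low and diamond-free. Then $\lambda(\cF)\le2+\eps_n$. If equality holds, then $\cF$ is a balanced $\cC_1$, $\cC_2$ or $\cC_3$, or $n=4$ and $\overline\cF$ is a balanced $\cC_2$. Moreover, if $\cF$ contains $\emptyset$ and exactly one singleton, then $\lambda(\cF)\le9/4$.
\end{lemma}

\begin{proof}
For a graph $G$, let $\alpha_j$ be the number of vertex triples that span exactly $j$ edges. Let $q$ be the proportion of $4$-sets that are independent, with $q=0$ if $G$ has fewer than four vertices. If $G$ has $n\ge4$ vertices, put
$$\varphi(G)=\frac{2\alpha_1-2\alpha_2}{(n)_3}+\frac q4 .$$

\begin{claim}\label{clm:graph}
Every graph $G$ on $n\ge4$ vertices satisfies
$$\varphi(G)\le\frac{n-q}{4(n-1)}\qquad\text{and}\qquad\varphi(G)\le\eps_n .$$
If $\varphi(G)=\eps_n$, then $G$ is the disjoint union of two cliques whose sizes differ by at most one.
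\end{claim}

\begin{proof}[Proof of Claim]
Fix an order on each pair $uv$ of vertices. For $z\ne u,v$ define $\sigma_{uv}(z)$ as follows.
\begin{itemize}
\item If $uv$ is an edge, then $\sigma_{uv}(z)$ is $1$ when $z$ is adjacent to both $u$ and $v$, is $-1$ when $z$ is adjacent to neither, and is $0$ otherwise.
\item If $uv$ is a non-edge, then $\sigma_{uv}(z)$ is $1$ when $z$ is adjacent to $u$ but not to $v$, is $-1$ when $z$ is adjacent to $v$ but not to $u$, and is $0$ otherwise.
\end{itemize}
Thus $\sigma_{uv}(z)=0$ exactly when $\{u,v,z\}$ spans an even number of edges. Put $D_{uv}=2+\sum_z\sigma_{uv}(z)$ for an edge and $D_{uv}=\sum_z\sigma_{uv}(z)$ for a non-edge.

Let $H$ be the subgraph induced by a random $4$-set. Let $e$ be its number of edges and $a_j$ its number of triples with $j$ edges. Let $\iota=1$ if $e=0$ and $\iota=0$ otherwise. Let $\gamma$ be the sum of $\sigma_{uv}(z)\sigma_{uv}(z')$ over the six pairs $uv$ of $H$, where $z,z'$ are the other two vertices of $H$. Then
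$$12\varphi(G)=\Ex\,(a_1-a_2+3\iota).$$
We expand the square $D_{uv}^2$ and average over a random pair $uv$. The terms involving two, three and four vertices give, in this order,
$$\Ex\, D_{uv}^2=\Ex\left(\frac{2e}3+\frac{(n-2)(15a_3-a_1)}{12}+\frac{(n-2)(n-3)\gamma}6\right).$$
Here a triangle contributes $3$ to the terms $\sigma_{uv}(z)^2$ and $12$ to the terms $4\sigma_{uv}(z)$, while a triple with one edge contributes $3$ and $-4$. Consequently
\begin{equation}\label{eq:sos}
n^2-4n(n-1)\varphi(G)=\Ex\, D_{uv}^2+\Ex\,\delta(H),
\end{equation}
where
$$6\delta(H)=6n^2-2n(n-1)(a_1-a_2+3\iota)-4e-\tfrac12(n-2)(15a_3-a_1)-(n-2)(n-3)\gamma .$$
The values for the eleven graphs on four vertices are listed below. Here $P_k$ is the path on $k$ vertices, and the paw is a triangle with a pendant edge.
$$
\begin{array}{l|rrrrr|l}
H & a_1&a_2&a_3&e&\gamma&6\delta(H)\\ \hline
2K_2 &4&0&0&2&-2&0\\
K_3+K_1 &3&0&1&3&0&0\\
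K_4 &0&0&4&6&6&0\\ \hline
4K_1 &0&0&0&0&0&6n\\
K_2+2K_1 &2&0&0&1&1&n^2+10n-12\\
P_3+K_1 &2&1&0&2&1&3n^2+8n-16\\
K_{1,3} &0&3&0&3&0&12n^2-6n-12\\
P_4 &2&2&0&3&-1&7n^2-4n-8\\
C_4 &0&4&0&4&0&14n^2-8n-16\\
\text{paw} &1&2&1&4&-1&9n^2-14n+4\\
K_4-e &0&2&2&5&1&9n^2-14n+4
\end{array}
$$
The last eight graphs are exactly those that contain a triple with an even number of edges, and each of them has $\delta(H)\ge n$. Let $b$ be the probability that $H$ is one of these eight. Then the right-hand side of (\ref{eq:sos}) is at least $nb\ge nq$. This proves the first inequality, and also the second when $n$ is even.

Let $n$ be odd, and let $c_{uv}$ be the number of vertices $z$ with $\sigma_{uv}(z)=0$. If $c_{uv}=0$, then $D_{uv}$ is odd, so in all cases $D_{uv}^2\ge1-c_{uv}$. As $\Ex\, c_{uv}\le(n-2)b$, the right-hand side of (\ref{eq:sos}) is at least $1+2b$. This gives $\varphi(G)\le\eps_n$.

For either parity, $\varphi(G)=\eps_n$ forces $b=0$. Then $G$ has no induced $P_3$ and no independent triple, so it is the disjoint union of two cliques of sizes $s$ and $n-s$. For such a graph $\varphi(G)=s(n-s)/(n)_2$, and the claim follows.
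\end{proof}

Since $\cF$ is low and diamond-free, it has the following property.
\begin{itemize}
\item[(A)] Two distinct members of size at least two that are properly contained in a common member are disjoint. If $\emptyset\in\cF$, then no member properly contains two nonempty members.
\end{itemize}

\begin{claim}\label{clm:large}
Let $q'$ be the probability that $\{\pi_1,\dots,\pi_4\}$ contains no member of size two and, in case $\emptyset\in\cF$, no member of size one. Then the chain contains two members of size at least three with probability at most $q'/4$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\cK$ consist of the sets $M+z$, where $M\subsetneq U$ are members of $\cF$, $|M|\ge3$ and $z\in U\setminus M$. Take $K=M+z\in\cK$. By (A), the only member of size at least two properly contained in $K$ is $M$. If $\emptyset\in\cF$, then $K$ contains no member of size one either. It follows that $K$ determines $M$, that $\cK$ is an antichain, and that the chain meets $\cK$ with probability at most $q'$.

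A chain with two members of size at least three passes through some $K\in\cK$ and through the corresponding $M$. Given that the chain passes through $K$, it passes through $M$ with probability $1/|K|\le1/4$.
\end{proof}

\textsc{Case I}: $\emptyset\notin\cF$.

All singletons are members. Let $G$ be the graph on $[n]$ whose edges are the members of size two. Let $N\le2$ be the number of members of size at least two on the chain, so that $\lambda(\cF)-2=\Ex(N-1)$. Consider the triple $\{\pi_1,\pi_2,\pi_3\}$.
\begin{itemize}
\item If it spans at least two edges, then by (A) no member contains it. Hence $N=1$ if $\pi_1\pi_2$ is an edge and $N=0$ otherwise.
\item If it spans one edge and this edge is not $\pi_1\pi_2$, then $N\le1$, because $\cF$ has no $4$-chain.
\item If it spans no edge, then $N\le1$ unless the event of Claim~\ref{clm:large} occurs.
\end{itemize}
So each triple with two edges has two orderings with $N=0$, and each triple with one edge has only two orderings that allow $N=2$. Therefore $\lambda(\cF)-2\le\varphi(G)\le\eps_n$.

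Suppose that equality holds. Then $G$ consists of cliques on $S$ and $T$, where $|T|\le|S|\le|T|+1$. Also, every chain that begins with an edge, followed by a vertex of the other clique, contains a member of size at least three. By (A), a member has at most two points in each clique. If $|S|\ge3$, then taking $\pi_4\in S$ shows that all triples with two points in $S$ and one in $T$ are members. The same holds with $S$ and $T$ interchanged, so $\cF\supseteq\cC_3(S,T)$ when $n\ge6$.

If $n=5$, a set $T+u+u'$ with distinct $u,u'\in S$ is not a member, as it would complete a $4$-chain. Hence $T+u\in\cF$ for all $u\in S$, and again $\cF\supseteq\cC_3(S,T)$. If $n=4$, then either all triples are members and $\cF\supseteq\cC_3(S,T)$, or $[4]\in\cF$ and $\cF\supseteq\overline{\cC_2(S,T)}$. In each case the two families have the same Lubell function, so they are equal.

\medskip

\textsc{Case II}: $\emptyset\in\cF$ and no singleton is a member.

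Replacing $\emptyset$ by all the singletons preserves $\lambda$ and creates no diamond, so the bound follows from Case I. In the case of equality the new family cannot be $\overline{\cC_2(S,T)}$, for then $\cF=\{\emptyset,S,T,[4]\}$ would be a diamond. Thus the new family is a balanced $\cC_3$, and $\cF$ is a balanced $\cC_2$.

\medskip

\textsc{Case III}: $\emptyset\in\cF$ and $W=\{a:\{a\}\in\cF\}$ is nonempty.

Put $V=[n]\setminus W$, $w=|W|$ and $v=|V|$. Let $G$ be the graph on $V$ whose edges are the two-element members inside $V$. The numbers $\alpha_j$ and $q$ now refer to this graph, and $\bar e(Z)$ is the number of its non-edges inside $Z\subseteq V$. For $a\in W$ let $Y_a=\{y\in V:\{a,y\}\notin\cF\}$. By (A), if $a\in U\in\cF$ and $|U|\ge3$, then $U-a$ is an independent subset of $Y_a$.

Let $N$ be the number of nonempty members on the chain, so that $\lambda(\cF)-2=\Ex(N-1)$. We sort the ordered triples $(\pi_1,\pi_2,\pi_3)$ by their first entry $a$ that lies in $W$.
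\begin{itemize}
\item Let $\pi_1=a$. Then $N=2$ requires that $\pi_2\in V\setminus Y_a$, or that $\pi_2\pi_3$ is a non-edge inside $Y_a$. There are $(n-2)(v-|Y_a|)+2\bar e(Y_a)$ such triples.
\item Let $\pi_1\in V$ and $\pi_2=a$. Then $N\le1$. If $\pi_1\in Y_a$, then $N=0$ unless $\pi_1\pi_3$ is a non-edge inside $Y_a$. This gives $(n-2)|Y_a|-2\bar e(Y_a)$ triples with $N=0$.
\item Let $\pi_1,\pi_2\in V$ and $\pi_3=a$. Then $N\le1$, and $N=0$ if $\pi_1\pi_2$ is a non-edge not inside $Y_a$. This gives $2\bar e(V)-2\bar e(Y_a)$ triples with $N=0$.
\end{itemize}
Triples inside $V$ are treated as in Case I, with $q'=q(v)_4/(n)_4$ in Claim~\ref{clm:large}. Adding up, we obtain
\begin{equation}\label{eq:R}
\lambda(\cF)-2\le\frac{wv}{(n)_2}+\frac R{(n)_3},\qquad
R=2\alpha_1-2\alpha_2+\frac{q(v)_4}{4(n-3)}+\sum_{a\in W}r_a,
\end{equation}
where
$$r_a=6\bar e(Y_a)-2\bar e(V)-2(n-2)|Y_a|.$$
Every triple of an independent $4$-set is independent, so $\alpha_0\ge q(v)_3/6$.

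\smallskip

\textsc{Subcase III/A}: $2w\ge v+1$.

Here $6\bar e(Y_a)\le3(v-1)|Y_a|\le2(n-2)|Y_a|$, and so $r_a\le-2\bar e(V)$. The third term of $R$ is at most $3\alpha_0/2$, and $3\alpha_0+2\alpha_1\le(v-2)\bar e(V)$. Therefore
$$R\le(v-2-2w)\bar e(V)\le-3\bar e(V),$$
which gives $\lambda(\cF)-2\le wv/(n)_2\le\eps_n$.

In the case of equality, $|w-v|\le1$ and $R=0$. Then $\bar e(V)=0$, so $R=-2(n-2)\sum_a|Y_a|$ and every $Y_a$ is empty. Thus $\cF$ contains $\cC_1(W,V)$, and hence equals it.

\smallskip

\textsc{Subcase III/B}: $2w\le v$.

Now $v\ge3$. Put $t=\frac{n-2}{v-1}=1+\frac{w-1}{v-1}$, so that $1\le t<3/2$. Double counting gives
$$(v-2)r_a=\sum_{Z\in\binom V3}\Big(6\bar e(Z\cap Y_a)-2\bar e(Z)-4t|Z\cap Y_a|\Big).$$
The summand is at most $-2\bar e(Z)$ unless $Z$ is an independent subset of $Y_a$, in which case it equals $-12(t-1)$. As $12(t-1)<6$, we get $(v-2)r_a\le-4\alpha_1-12(t-1)\alpha_0$. Hence
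$$R\le\Big(2-\frac{4w}{v-2}\Big)\alpha_1-2\alpha_2+\frac{q(v)_4}{4(n-3)}-2vw(w-1)q .$$

Let $s=\max\{0,v-2-2w\}$. The first two terms on the right sum to at most $\frac s{v-2}(2\alpha_1-2\alpha_2)$. If $s>0$, then $v\ge5$, and the first inequality of Claim~\ref{clm:graph}, applied to $G$, reads $2\alpha_1-2\alpha_2\le v^2(v-2)(1-q)/4$. So (\ref{eq:R}) gives $\lambda(\cF)-2\le(1-q)B_0+qB_1$, where
$$B_0=\frac{wv}{(n)_2}+\frac{sv^2}{4(n)_3},\qquad
B_1=\frac{wv}{(n)_2}+\frac{(v)_4}{4(n)_4}-\frac{2vw(w-1)}{(n)_3}.$$
If $s>0$, then $B_0<1/4$, because
$$(n)_3(1-4B_0)=v^2(w-1)-vw(w-2)+w(w-1)(w-2)+2v>0 .$$
To bound $B_1$, let $j$ be the number of points of $W$ in a random $4$-subset of $[n]$. Then
$$B_1=\frac14\Pr(j=0)+\Ex\,\frac{j(4-j)(2-j)}{12}\le\frac14\Pr(j\le1)\le\frac14 .$$
We conclude that $\lambda(\cF)-2\le\max\{1/4,\,wv/(n)_2\}$. This is less than $\eps_n$, as $v-w\ge2$. If $w=1$, then we are in this subcase and the maximum is $1/4$, which proves the last assertion of the lemma.
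\end{proof}

The next lemma excludes families that fail to be low by one set.

\begin{lemma}\label{lem:one}
Let $n\ge5$ and let $\cF\subseteq2^{[n]}$ be diamond-free. If $\emptyset\notin\cF$ and $\{i\}$ is the only singleton not in $\cF$, then $\lambda(\cF)\le9/4$.
\end{lemma}

\begin{proof}
Put $m=n-1$. For $x\ne i$ the link $\cF_x$ contains $\emptyset$, so $\lambda(\cF_x)\le\frac94+\frac1{4(m-1)}$ by Lemma~\ref{lem:low}. Every member containing $i$ properly contains a singleton member. Hence $\cF_i$ has no $3$-chain, and $\lambda(\cF_i)\le2$. If some $\cF_x$ with $x\ne i$ is not heavy, then these bounds sum to at most $9n/4$, and we are done by (\ref{eq:avg}). So assume that all these links are heavy. By (\ref{eq:avg}) again, it suffices to show that
\begin{equation}\label{eq:loss}
\lambda(\cF_i)\le2-\frac1{4(m-1)} .
\end{equation}

Suppose first that $\{i,y\}\notin\cF$ for some $y\ne i$. Adding $\emptyset$ to $(\cF_i)_y$ gives a diamond-free family, since $\{y\}$ can play the role of $\emptyset$ in $\cF$. In this family, the members that properly contain a nonempty member form an antichain, and each contains only one such member. So a random chain carries two nonempty members with probability at most $1/2$. Thus $\lambda((\cF_i)_y)\le3/2$. The other links of $\cF_i$ have Lubell function at most $2$, and therefore $\lambda(\cF_i)\le2-\frac1{2m}$. This implies (\ref{eq:loss}).

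Suppose now that $\{i,y\}\in\cF$ for all $y\ne i$. For $x\ne i$, the heavy link $\cF_x$ contains $\emptyset$ and $\{i\}$. By the last assertion of Lemma~\ref{lem:low} it contains a second singleton. Hence at least $m/2$ pairs $\{x,y\}\subseteq[n]-i$ are members of $\cF$. For such a pair no member contains $\{i,x,y\}$, as it would form a diamond with $\{x\}$, $\{i,x\}$ and $\{x,y\}$. So chains beginning with $i,x,y$ or $i,y,x$ carry exactly one member. Therefore $\lambda(\cF_i)\le2-\frac1{m-1}$, and (\ref{eq:loss}) holds.
\end{proof}

We record two simple facts.
\begin{itemize}
\item[(B)] On four points $\lambda$ is a multiple of $1/12$, so a heavy family has $\lambda\ge7/3=2+\eps_4$. On five points $\lambda$ is a multiple of $1/10$, so either $\lambda\le11/5$ or $\lambda\ge23/10=2+\eps_5$. Hence a low heavy diamond-free family on four or five points attains equality in Lemma~\ref{lem:low}.
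\item[(C)] Let $|S|,|T|\ge2$ and let $i$ be any point. Each of $\cC_1(S,T)$, $\cC_2(S,T)$ and $\cC_3(S,T)$ contains a $3$-chain of sets that avoid $i$ and have size at most three. For $\cC_1(S,T)$ the sets can be chosen of size at most two.
\end{itemize}

\begin{lemma}\label{lem:core}
Let $\cP$ be a low heavy diamond-free family on $m\ge6$ points, and suppose that the ground set is not a member. Then for every point $i$ there is a $3$-chain in $\cP$ of sets that avoid $i$ and have size at most three. Moreover,
$$\mu(\cP):=\sum_{A\in\cP}(|A|+1)\binom m{|A|}^{-1}<\frac{9(m+1)}8 .$$
\end{lemma}

\begin{proof}
Walk down the chain from the ground set, and let $U$ be the first set that is a member of $\cP$ or has five elements. Given $U$, the expected number of members on the chain is $\lambda(\cP[U])$, where $\cP[U]=\cP\cap2^U$ has ground set $U$.

Suppose that $u=|U|\ge6$, so that $U\in\cP$. If $\emptyset\in\cP$, then $\cP[U]$ has at most one member besides $\emptyset$ and $U$, and $\lambda(\cP[U])\le2+1/u$. Otherwise, by (A), the members $A\subsetneq U$ with $|A|\ge2$ are pairwise disjoint. Each contributes at most $|A|/(u)_2$, so $\lambda(\cP[U])\le2+1/(u-1)$. In both cases $\lambda(\cP[U])\le11/5$.

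Call $U$ a \textit{core} if $|U|=5$ and $\cP[U]$ is heavy. By (B), a core carries a balanced $\cC_1$, $\cC_2$ or $\cC_3$, and every other $U$ has $\lambda(\cP[U])\le11/5$. If $p$ is the probability that $U$ is a core, then
$$\frac94<\lambda(\cP)\le\frac{23}{10}\,p+\frac{11}5(1-p),$$
so $p>1/2$. In particular a core exists, and the first assertion follows from (C). If $m=6$, then $p$ is a multiple of $1/6$, and so $p\ge2/3$.

The number $\mu(\cP)$ is the expected sum of $|A|+1$ over the members $A$ on the chain. The smallest member on the chain contributes at most $2$. If $U$ is a core, the remaining members number $13/10$ on average, and each contributes at most $4$. Otherwise they number at most $6/5$ on average, and each contributes at most $m$. Thus
$$\mu(\cP)\le\frac{36}5\,p+\Big(2+\frac{6m}5\Big)(1-p).$$
For $m=6$ this is at most $118/15<63/8$. For $m\ge7$ it is at most $(23+3m)/5<9(m+1)/8$.
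\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
We use induction on $n$. Put $X=[n]$, and let $\cF$ be a heavy diamond-free family that is neither low nor high. Then $\emptyset,X\notin\cF$.

If $n=4$, then $\cF$ has at most three singletons and at most three triples. Being heavy, it has exactly three of each and at least five pairs. There are at least six containments between these singletons and triples. For each containment, one of the two intermediate pairs must be missing from $\cF$. But a pair is intermediate for at most four containments, a contradiction.

Let $n\ge5$. By Lemma~\ref{lem:one}, at least two singletons are missing from $\cF$, so no deletion is low. Dually, no link is high. By induction, every heavy link is low and every heavy deletion is high, except that for $n=7$ they might be of the form $\cE(Y)$. By (\ref{eq:avg}) there is a heavy link and there is a heavy deletion.

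\medskip

\textsc{Case I}: $n=5$.

Among the extremal families of Lemma~\ref{lem:low} on four points, only the balanced $\cC_1$ is not high. By (B), every heavy link is therefore a balanced $\cC_1$. Dually, every heavy deletion $\cF^i$ contains $X-i$. There are at least two heavy links, since otherwise $\lambda(\cF)\le\frac15(\frac73+4\cdot\frac94)<\frac{23}{10}$, contrary to (B). Choose a heavy deletion $\cF^i$ and a heavy link $\cF_x$ with $x\ne i$. By (C), $\cF$ has a $3$-chain of sets that avoid $i$ and have size at most three. Together with $X-i$ it forms a $4$-chain, a contradiction.

\medskip

\textsc{Case II}: $n=6$.

By (B), every heavy link is a balanced $\cC_1$, $\cC_2$ or $\cC_3$, and the other links have $\lambda\le11/5$. So at least four links are heavy, and likewise at least four deletions.

If a heavy deletion $\cF^i$ contained $X-i$, then (C), applied to a heavy link $\cF_x$ with $x\ne i$, would give a $4$-chain as in Case I. Hence every heavy deletion is the complement of a $\cC_3$, and dually every heavy link is a $\cC_3$. In particular, if $\cF^i$ is heavy, then all $4$-subsets of $X-i$ are members. This holds for at least four points $i$, so at most one $4$-set is missing from $\cF$.

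If $\cF_x=\cC_3(S,T)$ with $|S|=3$, then $S+x\notin\cF$. So exactly one $4$-set $Z$ is missing, and the heavy links are those of the four points of $Z$. With $Y=X\setminus Z$ we have $\cF_x=\cC_3(Z-x,Y)$ for all $x\in Z$. Thus $\cF$ agrees with $\cE(Y)$ on all sets that meet $Z$. No subset of $Y$ is a member, as it would form a diamond with $Y+x$, $Y+x'$ and $Y+x+x'$ for distinct $x,x'\in Z$. Therefore $\cF=\cE(Y)$.

\medskip

\textsc{Case III}: $n=7$ and some link or deletion is of the form $\cE(Y)$.

The family $\cE(Y)$ equals its complement family, so we may assume that this happens for a deletion. Every $4$-subset $K$ of the ground set of $\cE(Y)$ contains a pair of $\cE(Y)$ and two further members that contain this pair, one of which may be $K$. So no proper superset of $K$ belongs to $\cF$. Hence $\cF$ has no member of size five or more, and no deletion is high. Every heavy deletion is thus of the form $\cE(Y)$.

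As $\lambda(\cF)$ is a multiple of $1/105$, we have
$$\lambda(\cF)\ge\frac{237}{105}>\frac17\Big(2\cdot\frac{34}{15}+5\cdot\frac94\Big).$$
So there are three heavy deletions, say $\cF^{i_k}=\cE(Y_k)$ for $k=1,2,3$. Put $I=\{i_1,i_2,i_3\}$. These deletions determine whether a set belongs to $\cF$, unless the set contains $I$.

The members of $\cE(Y)$ inside a $5$-set determine the intersection of $Y$ with that set. Indeed, this intersection is the missing pair if there is one, and otherwise it is the point outside the unique missing $4$-set. Hence $Y_1,Y_2,Y_3$ agree on the common parts of their ground sets, and there is a set $Y^*$ with $Y_k=Y^*-i_k$ for all $k$. Either $|Y^*|=2$ and $Y^*\cap I=\emptyset$, or $Y^*=I$. In both cases $I+r\notin\cF$ for $r\notin I\cup Y^*$, because $\{i_1,r\}$, $\{i_1,i_2,r\}$ and $\{i_1,i_3,r\}$ are members.

In the first case, $\cF$ therefore has $20$ pairs, at most $15$ triples and at most $30$ sets of size four. In the second case it has $18$ pairs, at most $17$ triples and $30$ sets of size four. It has no other members. So $\lambda(\cF)$ is at most $235/105$ or $231/105$, respectively. Both numbers are less than $9/4$, a contradiction.

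\medskip

\textsc{Case IV}: $n\ge7$ and Case III does not apply.

Take a heavy link $\cF_x$ and a heavy deletion $\cF^i$. Then $\cF_x$ and $(\overline\cF)_i$ satisfy the assumptions of Lemma~\ref{lem:core} with $m=n-1$.

Suppose that $x\ne i$. By the lemma, $\cF$ has a $3$-chain whose largest set $M$ avoids $i$ and has at most four elements. Choose $j\notin M+i$. As $\cF^i$ is high, $X-i$ or $X-i-j$ is a member of $\cF$. Either set has at least five elements and contains $M$, so we get a $4$-chain, a contradiction.

Suppose finally that $x=i$. We split $\cF$ into the members that contain $x$ and those that do not. Since $\binom n{a+1}^{-1}=\frac{a+1}n\binom{n-1}a^{-1}$, Lemma~\ref{lem:core} gives
$$\lambda(\cF)=\frac{\mu(\cF_x)+\mu\big((\overline\cF)_x\big)}n<\frac94 .$$
This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cF$ be diamond-free with $\lambda(\cF)\ge2+\eps_n$. Then $\cF$ is heavy. It is not of the form $\cE(Y)$, because $34/15<23/10=2+\eps_6$. By Theorem~\ref{thm:struct}, $\cF$ or $\overline\cF$ is low. Lemma~\ref{lem:low} now shows that $\lambda(\cF)=2+\eps_n$ and that $\cF$ or $\overline\cF$ is a balanced $\cC_1$, $\cC_2$ or $\cC_3$. Conversely, all these families attain the bound.
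\end{proof}

\end{document}
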